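\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\hh}{\tilde{\mathfrak h}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ca}{\check\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\pf}{\noindent{\it Proof.} }
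\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Irreducible Vertex Representations and Level-Rank Duality\\
for Quantum Affine Algebras $U_q(C_n^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize every irreducible integrable highest weight module of
$U_q(C_n^{(1)})$, of any level $k\geq1$, as the common kernel of $k+1$
explicit screening operators on a bosonic Fock space, and we give generators
for the commutant. At level one the commutant comes from a second quantum
affine algebra, and the results also hold for $B_n^{(1)}$, $F_4^{(1)}$ and
$G_2^{(1)}$.
\end{abstract}

\section{Introduction}

For a simply laced affine Lie algebra, the lattice construction of Frenkel-Kac
\cite{FK} and Segal \cite{S} produces the irreducible level one modules. So
does its quantization by Frenkel-Jing \cite{FJ}. In the other types auxiliary
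fields are required \cite{BT,GNOS}. One fermion is enough for
$U_q(B_n^{(1)})$ \cite{Br}. For $U_q(C_n^{(1)})$, Jing, Koyama and Misra
\cite{JKM} used $n-1$ auxiliary bosons to build a reducible level one module
containing a highest weight vector of each fundamental weight. Jing built
reducible modules for $G_2^{(1)}$ and $F_4^{(1)}$ \cite{J1,J2}, and pointed to
screening operators as the way to extract the irreducible ones. Feigin, Hong
and Miwa \cite{FHM} later obtained the irreducible level one modules of
$U_q(C_2^{(1)})$ from level two modules of $U_q(\widehat{sl}_2)$.

Here we construct the irreducible modules of $U_q(C_n^{(1)})$ for every rank
$n$ and every level $k$. On a Fock space $\F$ of $2nk$ bosons we write down a
level $k$ action, together with finitely many currents that commute with it.
All of these currents are finite sums of vertex operators. We prove the
following.
\begin{itemize}
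\item The commuting currents generate a dense subalgebra of the commutant.
Under the two algebras $\F$ is multiplicity free, and every dominant weight
of level $k$ occurs.
\item The common kernel of $k+1$ Fourier modes of these currents is the direct
sum of all irreducible integrable highest weight modules of level $k$, each
taken once. The summands lie in different charge sectors.
\item For $k=1$ the commuting algebra is $U_{q^{1/2}}(\widehat{sl}_2)$ at level
$n$. This gives the complete decomposition of the module of \cite{JKM}.
\end{itemize}
At level one the same formulas cover all non-simply laced untwisted types. The
partners of $U_q(B_n^{(1)})$, $U_q(F_4^{(1)})$ and $U_q(G_2^{(1)})$ are
$U_{q^{1/2}}(\widehat{sl}_2)$ at level $2$, $U_{q^{1/2}}(\widehat{sl}_2)$ at
level $3$, and $U_{q^{1/3}}(\widehat{sl}_3)$ at level $2$.

At $q=1$ our decomposition in type $C$ is the level-rank duality of Hasegawa
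\cite{H} (see also \cite{ORS,HHLQ}), which we use in the proof. The closest
quantum result that we know is the type $A$ theorem of Feigin, Jimbo and Mukhin
\cite{FJM1}, which gives commuting actions of two quantum affine general linear
algebras on a Fock space. The part of our calculation that involves only short
roots is their theorem in another normalization. The new work lies in the long
roots and, for $k\geq2$, in the currents $S_b(z)$ below. A finite-dimensional
duality between $U_q(sp_{2n})$ and quantum $sl_2$ is due to Bodish and
Tubbenhauer \cite{BoT}. In the finite-dimensional dualities of higher rank
\cite{ST,BK}, one partner is a coideal subalgebra.

Two further ideas are borrowed. Higher level currents are written as sums of
vertex operators in the pattern of the Drinfeld coproduct, as in Ding-Feigin
\cite{DF}. The exponents are modelled on the monomials of $q$-characters, so
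that residues cancel in pairs, as in the theory of deformed $W$-algebras
\cite{FR,FJM2}.

Throughout, $q$ is an indeterminate. For $k\geq2$ we obtain generators and
characters for the commuting algebra, but not defining relations, and we do not
claim that it is a quantum affine algebra. Types $B$, $F$, $G$ are treated at
level one only.

Section two fixes notation and recalls the classical branching rules. Section
three defines the operators and states the theorems. Their proofs are in section
four.

\section{Quantum affine algebras and their classical partners}

Let $\g$ be one of the simple Lie algebras in the following table, and let $n$
be its rank. The level $k$ is any positive integer for $C_n$, and $k=1$ in the
other rows. We put $N=rk$.
\[
\begin{array}{l|cccc}
\g & r & m & \tg & \cg\\ \hline
C_n\ (n\geq2) & 2 & n & so_{4nk} & sp_{2k}\\
B_n\ (n\geq3) & 2 & 2 & so_{2n+4} & sl_2\\
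F_4 & 2 & 3 & E_7 & sl_2\\
G_2 & 3 & 2 & E_6 & sl_3
\end{array}
\]
Number the nodes of $\g$ along the diagram so that $1,\dots,m-1$ are short and
$m,\dots,n$ are long. Let $d_i=1$ for $i<m$ and $d_i=r$ for $i\geq m$. The
symmetrized Cartan matrix $B_{ij}=d_iA_{ij}$ has $B_{ii}=2d_i$, and
$B_{ij}=-\max(d_i,d_j)$ for $|i-j|=1$.

Put $t=q^{1/r}$, $t_i=t^{d_i}$ and $[s]=(t^s-t^{-s})/(t-t^{-1})$. The fractional
exponents of $t$ used below have bounded denominators, and we work over a field
$\K=\C(t^{1/\ell})$ containing all these powers. A bar denotes the involution
$t^{1/\ell}\mapsto t^{-1/\ell}$. Let $\OO\subset\K$ be the local ring at
$t^{1/\ell}=1$; we refer to this point as $t=1$.

The algebra $U=U_q(\hat\g)$ has generators $x^\pm_{is}$ $(s\in\Z)$, $a_{is}$
$(s\neq0)$, commuting invertible elements $K_i,q^d$, and a central invertible
element $\gamma^{1/2}$. Write $X_i^\pm(z)=\sum_s x^\pm_{is}z^{-s}$,
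$\delta(z)=\sum_{s\in\Z}z^s$ and
\[
\psi_i(z)=K_i\exp\Big((t-t^{-1})\sum_{s>0}a_{is}z^{-s}\Big),\qquad
\varphi_i(z)=K_i^{-1}\exp\Big(-(t-t^{-1})\sum_{s>0}a_{i,-s}z^{s}\Big).
\]
The relations are
\begin{gather}
q^dx^\pm_{is}q^{-d}=q^sx^\pm_{is},\quad q^da_{is}q^{-d}=q^sa_{is},\quad
K_ix^\pm_{js}K_i^{-1}=t^{\pm B_{ij}}x^\pm_{js},\quad [K_i,a_{js}]=0,
\label{R1}\\
[a_{is},a_{js'}]=\delta_{s+s',0}\frac{[sB_{ij}]}{s}
\frac{\gamma^s-\gamma^{-s}}{t-t^{-1}},\qquad
[a_{is},X_j^\pm(z)]=\pm\frac{[sB_{ij}]}{s}\gamma^{\mp|s|/2}z^sX^\pm_j(z),
\label{R2}\\
(z-t^{\pm B_{ij}}w)X_i^\pm(z)X_j^\pm(w)
=(t^{\pm B_{ij}}z-w)X_j^\pm(w)X_i^\pm(z),\label{R3}\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{t_i-t_i^{-1}}
\Big(\delta\big(\tfrac{\gamma w}{z}\big)\psi_i(\gamma^{1/2}w)
-\delta\big(\tfrac{w}{\gamma z}\big)\varphi_i(\gamma^{-1/2}w)\Big),\label{R4}\\
\mathop{\rm Sym}_{z_1,\dots,z_M}\sum_{l=0}^{M}(-1)^l
\begin{bmatrix}M\\ l\end{bmatrix}_{t_i}
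X_i^\pm(z_1)\cdots X_i^\pm(z_l)X_j^\pm(w)X_i^\pm(z_{l+1})\cdots X_i^\pm(z_M)=0,
\label{R5}
\end{gather}
where $i\neq j$ and $M=1-A_{ij}$ in (\ref{R5}). For $C_n$ these differ from the
relations in \cite{JKM} by a factor $[2]$ in $a_{is}$ and a factor $z$ in
$X_i^\pm(z)$. Level $k$ means $\gamma=t^N$. Omitting $q^d$ gives the subalgebra
$U'$. The Cartan matrix of $sl_r$, with all $t_i=t$, defines
$U_t'(\widehat{sl}_r)$ in the same way; there level $m$ means $\gamma=t^m$.

By \cite{Dr,Be}, $U$ is the Drinfeld-Jimbo algebra of $\hat\g$ with
$\gamma^{1/2}$ adjoined. Let $P_k$ be the set of dominant integral weights of
level $k$ modulo the null root. The irreducible module $L(\La)$, $\La\in P_k$,
is considered up to a shift of its grading by $-d$. We use two facts from
\cite[Chapters 6 and 33]{L}. An integrable module of level $k$ whose grading is
bounded below, with finite-dimensional pieces, is a direct sum of modules
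$L(\La)$. Moreover $L(\La)$ has the same character as the irreducible
$\hat\g$-module $L^0(\La)$.

We next embed $\g\oplus\cg$ in $\tg$. Identify the Cartan subalgebra $\hh$ of
$\tg$ with its dual so that $\be\cdot\be=2$ for roots. In every row $\tg$
contains $sl(\C^m\ot\C^N)$, whose roots we write as
$\epsilon_{ip}-\epsilon_{jp'}$. In terms of matrix units put
\[
e_{ip}=E_{i,i+1}\ot E_{pp}\quad(i<m,\ 1\leq p\leq N),\qquad
\check e_{bj}=E_{jj}\ot E_{b+1,b}\quad(0<b<N,\ 1\leq j\leq m),
\]
and let $f_{ip}$, $\check f_{bj}$ be their transposes. For $C_n$, realize $\tg$
by quadratic elements in Clifford generators $\xi_{ip},\xi^*_{ip}$, with
off-diagonal matrix units $E_{ij}\ot E_{pp'}=\xi_{ip}\xi^*_{jp'}$, and put
\[
e_{np}=\xi_{n,2p-1}\xi_{n,2p},\qquad f_{np}=\xi^*_{n,2p}\xi^*_{n,2p-1}
\qquad(1\leq p\leq k).
\]
In the other rows, order the pairs $(i,p)$ lexicographically. The diagram of
$\tg$ is that of $sl_{mr}$ together with a chain of nodes $m,\dots,n$, where node
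$m$ is joined to the simple root $\epsilon_{m-1,r}-\epsilon_{m,1}$. For $i\geq m$
let $e_{i1},f_{i1}$ be the Chevalley generators of the added nodes.

Let $\be_{ip}$ and $\check\be_{bj}$ be the roots of $e_{ip}$ and
$\check e_{bj}$, so that $[e_{ip},f_{ip}]=\be_{ip}$ and
$[\check e_{bj},\check f_{bj}]=\check\be_{bj}$. The $\be_{ip}$ form a simple
system of type $A_{2n-1}^{\,k}$, $D_{n+1}$, $E_6$ or $D_4$. By folding,
$e_i=\sum_pe_{ip}$ and $f_i=\sum_pf_{ip}$ generate a copy of $\g$. It commutes
with
\[
\check e_b=\sum_j\check e_{bj},\quad\check f_b=\sum_j\check f_{bj}\quad(r\nmid b),
\qquad \check s_b=1\ot(E_{b+2,b}-E_{b-1,b+1})\quad(r\mid b),
\]
and these elements generate $\cg$. An index $0<b<N$ with $r\mid b$ exists only
for $C_n$ with $k\geq2$. The elements $\check h_b=\sum_j\check\be_{bj}$,
$r\nmid b$, form a basis of a Cartan subalgebra of $\cg$. We call the list of
their eigenvalues the {\it charge}. For $sp_{2k}$ we take
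$\check e_1,\check s_2,\check s_4,\dots,\check s_{2k-2}$ as simple root vectors;
then $\check f_{2k-1}$ is a lowest root vector. For $sl_r$ we take the
$\check e_b$.

To $\La\in P_k$ we attach the dominant weight $\La^\dagger$ of level $m$ for the
affinization of $\cg$ whose charge $\nu(\La)$ is as follows:
\[
\begin{array}{ll}
C_n:&\nu(\La_{\nu_1}+\cdots+\La_{\nu_k})=(\nu_1,\dots,\nu_k),\quad
0\leq\nu_1\leq\cdots\leq\nu_k\leq n;\\
B_n:&\nu(\La_0)=0,\quad\nu(\La_1)=1,\quad\nu(\La_n)=2;\\
F_4:&\nu(\La_0)=0,\quad\nu(\La_1)=2;\\
G_2:&\nu(\La_0)=(0,0),\quad\nu(\La_1)=(1,1).
\end{array}
\]
The map $\nu$ is injective. For $C_n$, $\La\mapsto\La^\dagger$ is transposition
of Young diagrams.

Let $\tilde Q$ be the root lattice of $\tg$. Put $\Gamma=\Z^{2nk}$ for $C_n$ and
$\Gamma=\tilde Q$ for $F_4$ and $G_2$. For $B_n$ let $\Gamma$ be the union of
$\tilde Q$ and one spinor coset. Let $\F^0$ be the Frenkel-Kac module on
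$\Gamma$ for the affinization of $\tg$. Its branching is classical.

\begin{proposition}\label{P:cl}
Under the affinizations of $\g$ and $\cg$ we have
$\F^0=\bigoplus_{\La\in P_k}L^0(\La)\ot L^0(\La^\dagger)$.
\end{proposition}

\pf For $C_n$ the vector representation of $\tg$ is $\C^{2n}\ot\C^{2k}$, and
$\F^0$ is the sum of the basic and vector modules. The statement is then
Hasegawa's theorem \cite{H,ORS}.

We recall the short argument for the other rows. The Sugawara central charges
add up to the rank of $\tg$:
$(n+\frac12)+\frac32=n+2$, $\frac{26}5+\frac95=7$,
$\frac{14}5+\frac{16}5=6$. Hence the degree of a joint highest weight vector is
the sum of its two conformal weights \cite[Chapter 12]{K}. For $F_4$ these lie
in $\{0,\frac35\}$ and $\{0,\frac3{20},\frac25,\frac34\}$. For $G_2$ they lie in
$\{0,\frac25\}$ and $\{0,\frac4{15},\frac35,\frac23\}$. Degrees are integers, so
only the listed pairs can occur, in degrees $0$ and $1$. They occur once because
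$133=52+3+26\cdot3$ and $78=14+8+7\cdot8$. For $B_n$ the subalgebra is the
standard $so_{2n+1}\oplus so_3$. On $\tilde Q$ the possible pairs of conformal
weights are $(0,0)$ and $(\frac12,\frac12)$, and on the spinor coset only
$(\frac{2n+1}{16},\frac3{16})$ is possible. The restrictions of the adjoint and
half-spin representations show that each occurs once. \eop

\section{The main results}

All forms below are symmetric and $\K$-bilinear. Let $H$ have basis
$\al_1,\dots,\al_n$ with $\al_i\cdot\al_j=[B_{ij}]$. Let $\check H$ have basis
$\ca_1,\dots,\ca_{N-1}$ with
$\ca_b\cdot\ca_{b'}=[2]\delta_{bb'}-\delta_{|b-b'|,1}$. Denote its dual basis by
$\om_b$, and put $\om_0=\om_N=0$. For $d\in\{1,r\}$ and $1\leq p\leq N/d$ define
\begin{equation}\label{lambda}
\la_p^d=\frac{t^{-N/2}}{[d]}\big(t^{d(p-1)}\om_{dp}-t^{dp}\om_{d(p-1)}\big).
\end{equation}
The span of $\al_1,\dots,\al_{m-1}$ is a space of the same kind as $\check H$,
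with $m$ in place of $N$. We write $\mu_1,\dots,\mu_m$ for its vectors
$\la^1_j$.

The bosons are labelled by the orthogonal sum $E=E_a\oplus W\oplus E_c$, where
\begin{itemize}
\item $E_a$ has basis $a_1,\dots,a_n$ with $a_i\cdot a_j=[B_{ij}]/[N]$;
\item $W\subset H\ot\check H$ has basis $\al_i\ot\om_b$ $(0<b<N,\ d_i\mid b)$ and
the product form;
\item $E_c$ has basis $c_b$ $(0<b<N,\ r\nmid b)$ with
$c_b\cdot c_{b'}=(\ca_b\cdot\ca_{b'})/[m]$.
\end{itemize}
Then $\dim E=k(mr+n-m)=\dim\hh$. The Gram matrix of this basis is bar invariant,
has entries in $\OO$, and is positive definite at $t=1$. The bar acts on $E$
through coordinates. If $u$ has coordinates in $\OO$, we write $u^0$ and $\dot u$
for its value and its derivative at $t=1$, and likewise for scalars.

For $r\nmid b$ put $y_{bj}=\mu_j\ot\ca_b$. For $r\mid b$ (so $\g=C_n$ and $m=n$)
put
\[
y_{bj}=\mu_j\ot\ca_b+t^{-n/2}\frac{[2]}{[n]}\,\zeta_b,\qquad
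c_b=-\frac{c_{b-1}+c_{b+1}}{[2]},
\]
where $\zeta_b$ is the member of the dual basis of $W$ corresponding to
$\al_n\ot\om_b$. For $1\leq p\leq N/d_i$ and $1\leq j\leq m$ set
\begin{align*}
u_{ip}&=t^{-N/2}a_i+\al_i\ot\la_p^{d_i},&
\check u_{bj}&=t^{-m/2}c_b-y_{bj},\\
v_{ip}&=t^{-N/2}a_i+\al_i\ot\bar\la_p^{d_i},&
\check v_{bj}&=t^{-m/2}c_b-\bar y_{bj}.
\end{align*}
We check at the start of section four that $E$ at $t=1$ is isometric to $\hh$ in
such a way that
\begin{equation}\label{ident}
u_{ip}^0=\be_{ip},\qquad\check u^0_{bj}=\check\be_{bj}.
\end{equation}

For basis vectors $x,y$ of $E$ introduce oscillators $x(s)$, $s\neq0$, whose only
nonzero brackets are $[x(s),y(-s)]=s\,(x\cdot y)|_{t\to t^s}$ for $s>0$. For
$u=\sum f_x(t)x$ and $s>0$ put $u(\pm s)=\sum f_x(t^s)x(\pm s)$. Our Fock space
is
\[
\F=\K[x(-s):s>0]\ot\K[\Gamma],\qquad\deg x(-s)=s,\quad
\deg e^\chi=\chi\cdot\chi/2.
\]
For $h\in\hh$ let $h(0)$ multiply $e^\chi$ by $h\cdot\chi$. Let $\F[\nu]$ be the
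subspace on which the $\check h_b(0)$ have the charge $\nu$.

Fix a bimultiplicative $\vep:\tilde Q\times\tilde Q\to\{\pm1\}$ with
$\vep(\be,\be)=(-1)^{\be\cdot\be/2}$. For $\be,\be'\in\tilde Q$ and a fixed
representative $\chi$ of each coset in $\Gamma$, let
$e^\be e^{\be'+\chi}=\vep(\be,\be')e^{\be+\be'+\chi}$. Choose root vectors $E_\be$
of $\tg$ with $[E_\be,E_{-\be}]=\vep(\be,-\be)\be$, and with
$[E_\be,E_{\be'}]=\vep(\be,\be')E_{\be+\be'}$ when $\be\cdot\be'=-1$
\cite[\S7.8]{K}.

Given $u,v\in E$ with $u^0=v^0=\be\in\tilde Q$, put $\eta=(\dot u-\dot v)/2$ and
\[
V_{u,v}(z)=\exp\Big(\sum_{s>0}\frac{u(-s)}sz^s\Big)
\exp\Big(-\sum_{s>0}\frac{v(s)}sz^{-s}\Big)
e^\be z^{\be(0)+\be\cdot\be/2}\,t^{\eta(0)+\eta\cdot\be/2}.
\]
The last factor ensures that $V_{u,v}(t^sz)=V_{t^su,\,t^{-s}v}(z)$. If $\be$ is a
root and $x=\kappa E_\be$, we write $V^x_{u,v}=\kappa V_{u,v}$. Our currents are
\begin{align*}
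X_i^+(z)&=\sum_{p=1}^{N/d_i}V^{e_{ip}}_{u_{ip},\,v_{ip}}(z),&
X_i^-(z)&=\sum_{p=1}^{N/d_i}V^{f_{ip}}_{-\bar u_{ip},\,-\bar v_{ip}}(z),\\
\check X_b^+(z)&=\sum_{j=1}^mV^{\check e_{bj}}_{\check u_{bj},\,\check v_{bj}}(z),&
\check X_b^-(z)&=\sum_{j=1}^m
V^{\check f_{bj}}_{-\bar{\check u}_{bj},\,-\bar{\check v}_{bj}}(z).
\end{align*}
For $r\mid b$ the currents $\check X_b^\pm$ serve only to define
\begin{align}
R_b^\pm(z)&=t^{\mp1/2}\,(1-t^{\mp1}w/z)\,
\check X_b^\pm(z)\check X^\pm_{b\pm1}(w)\Big|_{w=t^{\pm1}z},\label{Rdef}\\
S_b(z)&=t^{1/2}\,V_{(1-t^{2n})g_b,\,0}(z)\,R_b^-(t^{n+2}z)-R_b^+(z),\qquad
g_b=t^{-n/2}(c_b+tc_{b+1}).\label{Sdef}
\end{align}
We shall see that the substitution in (\ref{Rdef}) is legitimate, and that
$S_b(z)$ is a sum of $n(n+1)$ vertex operators. Write
$\check X_b^\pm(z)=\sum\check x^\pm_{bs}z^{-s}$ and $S_b(z)=\sum S_{bs}z^{-s}$.

\begin{theorem}\label{T:1}
(i) The currents $X_i^\pm(z)$, together with
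\[
a_{is}=\frac{[Ns]}s\,a_i(s),\qquad K_i=t^{Na_i^0(0)},\qquad
\gamma^{1/2}=t^{N/2},\qquad d=-\deg,
\]
make $\F$ an integrable $U$-module of level $k$.

(ii) The currents $\check X_b^\pm(z)$ with $r\nmid b$, together with
$\check a_{bs}=\frac{[ms]}sc_b(s)$ and $\check K_b=t^{\check h_b(0)}$, define $k$
commuting integrable actions of $U_t'(\widehat{sl}_r)$ of level $m$.

(iii) The algebra $\A$ generated by these $k$ actions and by the modes $S_{bs}$
commutes with $U'$.
\end{theorem}

For $\La\in P_k$ let $M(\La)\subset\F$ be the span of the $U$-highest weight
vectors of weight $\La$, in all degrees. It is an $\A$-module.

\begin{theorem}\label{T:2}
As a $U'\ot\A$-module,
\[
\F=\bigoplus_{\La\in P_k}L(\La)\ot M(\La).
\]
The $\A$-modules $M(\La)$ are irreducible and pairwise non-isomorphic. With
respect to degree and charge, $M(\La)$ has the character of $L^0(\La^\dagger)$.
On any given finite-dimensional subspace of $\F$, every homogeneous
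$U'$-endomorphism of $\F$ agrees with an element of $\A$. If $k=1$, then $M(\La)$
is the irreducible $U'_t(\widehat{sl}_r)$-module of highest weight
$\La^\dagger$.
\end{theorem}

The {\it screening operators} are the following elements of $\A$:
\[
\begin{array}{llll}
r=2:&Q_0=\check x^-_{2k-1,1},&Q_1=\check x^+_{1,0},&
Q_{p+1}=S_{2p,0}\quad(1\leq p<k);\\[3pt]
r=3:&Q_0=\check x^-_{2,0}\check x^-_{1,1}-t^{-1}\check x^-_{1,1}\check x^-_{2,0},&
Q_1=\check x^+_{1,0},&Q_2=\check x^+_{2,0}.
\end{array}
\]

\begin{theorem}\label{T:3}
The common kernel of the screening operators on $\F$ is isomorphic to
$\bigoplus_{\La\in P_k}L(\La)$. For each $\La\in P_k$,
\[
L(\La)\cong\F[\nu(\La)]\cap\bigcap_p\operatorname{Ker}Q_p.
\]
\end{theorem}

To compare with \cite{JKM}, take $\g=C_n$ and $k=1$. Let $\mathcal V_j\subset\F[j]$
be the subspace killed by all $c_1(s)$, $s>0$. Its oscillators are $a_i$ and
$b_i=-\al_i\ot\om_1$ $(i<n)$, and $b_i\cdot b_{i'}=a_i\cdot a_{i'}$. The
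projection of $\Z^{2n}$ orthogonal to $\check h_1$ is the weight lattice of the
system $\{\be_{ip}\}$ of type $A_{2n-1}$. Thus
$\bigoplus_{j=0}^{2n-1}\mathcal V_j$ is the Fock space $\mathcal V$ of \cite{JKM},
up to a shift of degree on each summand. In the notation of that paper, our
$X_i^\pm(z)$ for $i<n$ is $Y_i^\pm(z)\big(U_i(q^{1/2}z)+U_i^*(q^{-1/2}z)\big)$, up
to signs and zero modes. Multiplicities depend only on the character, so these
conventions do not affect them.

\begin{corollary}\label{C:1}
We have $\mathcal V_j=\bigoplus L(\La_i)\ot\Omega_{ij}$, summed over
$0\leq i\leq n$ with $i\equiv j \pmod 2$. The graded dimension of $\Omega_{ij}$,
in a variable $x$, is $\prod_{s>0}(1-x^s)$ times that of the subspace of charge
$j$ in the $\widehat{sl}_2$-module $L^0((n-i)\La_0+i\La_1)$.
\end{corollary}

\section{Proof of the main theorems}

\head{Scalar products}
Since $\ca_b=[2]\om_b-\om_{b-1}-\om_{b+1}$, formula (\ref{lambda}) gives
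\begin{equation}\label{diff}
\la^1_b-\la^1_{b+1}=t^{b-N/2}\ca_b,\qquad
\la^1_p\cdot\ca_b=t^{b-N/2}(t^{-1}\delta_{pb}-t\delta_{p,b+1}).
\end{equation}
Let $\theta_{pp'}(\tau)$ be $\tau^{-1}-\tau$, $\tau^{-1}$ or $0$ according as
$p<p'$, $p=p'$ or $p>p'$.

\begin{lemma}\label{L:1}
For $d,d'\in\{1,r\}$ put $D=\max(d,d')$, $\hat p=\lceil dp/D\rceil$ and
$\hat p'=\lceil d'p'/D\rceil$. Then
\[
\bar\la_p^d\cdot\la_{p'}^{d'}=\frac{\theta_{\hat p\hat p'}(t^D)}{[D]}
-\frac{t^{-N}}{[N]},\qquad
\la_p^d\cdot\la_{p'}^{d'}=\delta_{\hat p\hat p'}\frac{t^{D(2\hat p-1)-N}}{[D]}
-\frac1{[N]}.
\]
\end{lemma}

\pf Let $d=d'=1$. For $p=p'=1$ both formulas follow from
$\om_1\cdot\om_1=[N-1]/[N]$. By (\ref{diff}), the two sides of each formula
change by the same amount when $p$ or $p'$ increases by one. For the other cases
use
\[
\la_p^r=\frac1{[r]}\sum_{l=1}^rt^{r+1-2l}\la^1_{r(p-1)+l},
\]
where the coefficients add up to $1$. The first formula then follows from
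$t^{-1}-t=(t^{-r}-t^r)/[r]$ and the telescoping sums
$\sum_lt^{r+1-2l}\theta_{l'l}(t)=\sum_lt^{2l-r-1}\theta_{ll'}(t)=t^{-r}$ for
$1\leq l'\leq r$. The second follows from
$t^{r+1-2l}\,t^{2(r(p-1)+l)-1}=t^{r(2p-1)}$. \eop

Take $d=d_i$, $d'=d_j$ and $\tau=t^D$. Then $C_{ij}=[B_{ij}]/[D]$ equals
$\tau+\tau^{-1}$ for $i=j$, equals $-1$ for $|i-j|=1$, and vanishes otherwise. The
lemma gives
\begin{equation}\label{XX}
v_{ip}\cdot u_{jp'}=C_{ij}\theta_{\hat p\hat p'}(\tau),\qquad
v_{ip}\cdot\bar u_{jp'}=\overline{\bar v_{jp'}\cdot u_{ip}}
=C_{ij}\delta_{\hat p\hat p'}t^{N-D(2\hat p-1)}.
\end{equation}
Formula (\ref{diff}) and the case $d=d'=1$ of the lemma also hold for the
$\mu_j$, with $m$ in place of $N$. Hence for $r\nmid b'$ and any $b$,
\begin{equation}\label{YY}
\check v_{bj}\cdot\check u_{b'l}=\check v_{b'j}\cdot\check u_{bl}
=(\ca_b\cdot\ca_{b'})\,\theta_{jl}(t).
\end{equation}
For $i<m$ and any $b$, with $I=i-m/2$ and $J=b-N/2$, (\ref{diff}) gives
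\begin{align}
v_{ip}\cdot\check u_{bj}&=-t^{I-J}(t^{-1}\delta_{ji}-t\delta_{j,i+1})
(t\delta_{pb}-t^{-1}\delta_{p,b+1}),\label{XY1}\\
v_{ip}\cdot(-\bar{\check u}_{bj})&=t^{-I-J}(t\delta_{ji}-t^{-1}\delta_{j,i+1})
(t\delta_{pb}-t^{-1}\delta_{p,b+1}).\label{XY2}
\end{align}
For $i\geq m$ and $r\nmid b$ the left sides vanish, because
$\la^r_p\cdot\ca_b=0$.

Finally let $\g=C_n$. The vector $\al_n-[2]t^{-n/2}\mu_n$ is orthogonal to
$\al_1,\dots,\al_{n-1}$, so
$\mu_j\cdot\al_n=[2]t^{-n/2}(t^{n-1}\delta_{jn}-1/[n])$. The multiple of $\zeta_b$
in $y_{bj}$ removes the second term:
\begin{equation}\label{ylong}
y_{bj}\cdot(\al_n\ot\om_{b'})=[2]\,t^{n/2-1}\delta_{jn}\delta_{bb'}
\qquad(b,b'\ \mbox{even}).
\end{equation}

At $t=1$, formulas (\ref{XX})--(\ref{XY1}) show that the $u^0_{ip}$ and the
$\check u^0_{bj}$ with $r\nmid b$ have the same Gram matrix as the corresponding
roots $\be_{ip}$, $\check\be_{bj}$. These roots span $\hh$, and
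$\dim E=\dim\hh$. This gives the isometry in (\ref{ident}). For $r\mid b$,
formulas (\ref{YY}), (\ref{XY1}) and (\ref{ylong}) show that $\check u^0_{bj}$ has
the same products with this spanning set as
$\check\be_{bj}=\epsilon_{j,b+1}-\epsilon_{jb}$. So (\ref{ident}) holds for all
$b$. Summing over $p$ and $j$ we also find
\begin{equation}\label{coroot}
Na_i^0=d_i\sum_p\be_{ip},\qquad mc_b^0=\check h_b\quad(r\nmid b).
\end{equation}

\head{Operator products}
Consider $V_1=V_{u_1,v_1}$ and $V_2=V_{u_2,v_2}$, with associated vectors
$\be_1,\eta_1$ and $\be_2,\eta_2$. Put $\be=\be_1+\be_2$ and
$\eta=\eta_1+\eta_2$. Let $\NN(z,w)$ be the normally ordered product of the
oscillator parts of $V_1(z)$ and $V_2(w)$, multiplied by
\[
e^\be\,z^{\be_1(0)+\be_1\cdot\be/2}\,w^{\be_2(0)+\be_2\cdot\be/2}\,
t^{\eta(0)+\eta\cdot\be/2}.
\]
It is symmetric in the two factors, and
\begin{equation}\label{fuse}
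\NN(t^sz,t^{s'}z)=V_{t^su_1+t^{s'}u_2,\ t^{-s}v_1+t^{-s'}v_2}(z).
\end{equation}
For a finite sum $P=\sum n_st^s$ with $n_s\in\Z$, put
\[
\sigma_P(x)=\prod_s\big((t^sx)^{-1/2}-(t^sx)^{1/2}\big)^{n_s}.
\]
We write $P\geq0$ if all $n_s\geq0$.

\begin{lemma}\label{L:2}
Let $P_{12}=v_1\cdot u_2$, $P_{21}=v_2\cdot u_1$ and
$\kappa=\vep(\be_1,\be_2)\,t^{(\dot P_{12}+\dot P_{21})/4}$. Then
\[
V_1(z)V_2(w)=\kappa\,\sigma_{P_{12}}(w/z)\NN(z,w),\qquad
V_2(w)V_1(z)=\kappa\,\sigma_{\bar P_{21}}(w/z)\NN(z,w).
\]
Each formula holds when its subscript is a finite sum as above. The first is
expanded in $w/z$ and the second in $z/w$.
\end{lemma}

\pf Let $P_{12}=\sum n_st^s$. Reordering the oscillators gives
$\prod(1-t^sw/z)^{n_s}$. Reordering the zero modes gives
\[
\vep(\be_1,\be_2)(z/w)^{\be_1\cdot\be_2/2}\,
t^{(\eta_1\cdot\be_2-\eta_2\cdot\be_1)/2}.
\]
The Gram matrix of $E$ is bar invariant, so its derivative at $t=1$ is zero.
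Therefore $\eta_1\cdot\be_2-\eta_2\cdot\be_1=(\dot P_{21}-\dot P_{12})/2$. Since
$\sum n_s=\be_1\cdot\be_2$ and $\sum sn_s=\dot P_{12}$, the first formula
follows. To get the second, exchange the factors and use
$\sigma_P(1/x)=(-1)^{P^0}\sigma_{\bar P}(x)$ and
$\vep(\be_2,\be_1)=(-1)^{\be_1\cdot\be_2}\vep(\be_1,\be_2)$. \eop

The next lemma reduces all questions of sign to brackets in $\tg$.

\begin{lemma}\label{L:3}
Let $A(z)$ and $B(w)$ be finite sums of operators $V^x_{u,v}$. Suppose that the
sum of the root vectors of $A$ commutes with the sum of the root vectors of $B$.
For every term $V_1$ of $A$ and every term $V_2$ of $B$, suppose that
$P_{21}=\bar P_{12}$. Suppose also that $P_{12}\geq0$ except for two pairs of
terms, which have the same value $P_{12}=-t^s$ and the same vectors
\[
u=u_1+t^{-s}u_2,\qquad v=v_1+t^sv_2.
\]
Then $[A(z),B(w)]=0$.
\end{lemma}

\pf Here $\kappa=\vep(\be_1,\be_2)$. If $P_{12}\geq0$, the two terms commute by
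Lemma \ref{L:2}. Their root vectors commute too, since $\be_1\cdot\be_2\geq0$.
For an exceptional pair with root vectors $x_1,x_2$, Lemma \ref{L:2} and
(\ref{fuse}) give the commutator $\delta(t^sw/z)V_{u,v}^{[x_1,x_2]}(z)$. The two
exceptional brackets $[x_1,x_2]$ add up to the bracket of the two sums, which is
zero. \eop

Relations (\ref{R1}) and (\ref{R2}) follow directly from the grading and the
oscillator brackets. Indeed, in every term of $X_j^\pm$ both $u$ and $v$ have
$E_a$-component $\pm t^{\mp N/2}a_j$.

\head{Proof of relation (\ref{R3})}
With the upper sign and $B=B_{ij}$, the relation reads
\[
\sigma_{t^B}(w/z)X_i^+(z)X_j^+(w)=\sigma_{t^{-B}}(w/z)X_j^+(w)X_i^+(z).
\]
By Lemma \ref{L:2} it holds term by term if
$P_{12}+t^B=\bar P_{21}+t^{-B}\geq0$. The equality follows from (\ref{XX}) and
$\theta_{pp'}(\tau)-\theta_{p'p}(\tau^{-1})=\tau^{-1}-\tau$. For $\hat p<\hat p'$,
$\hat p=\hat p'$ and $\hat p>\hat p'$ the common value is, respectively,
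\[
\tau^{-2},\ \ \tau^2+1+\tau^{-2},\ \ \tau^2\quad(i=j);\qquad\quad
\tau,\ \ 0,\ \ \tau^{-1}\quad(|i-j|=1).
\]
It is $1$ when $B=0$. For the lower sign, apply the bar to all these expressions.

\head{Proof of relation (\ref{R4})}
For a term of $X_i^+$ and a term of $X_j^-$, (\ref{XX}) gives
\[
P_{12}=\bar P_{21}=-C_{ij}\delta_{\hat p\hat p'}t^{N-D(2\hat p-1)}.
\]
So the terms commute unless $i=j$ and $p=p'$. In that case put $d=d_i$ and
$x=t^{N-d(2p-1)}w/z$. Then $\sigma_{P_{12}}(w/z)=x/((1-t_ix)(1-t_i^{-1}x))$, and
its two expansions differ by $(\delta(t_ix)-\delta(t_i^{-1}x))/(t_i-t_i^{-1})$.
Since $[e_{ip},f_{ip}]=\be_{ip}$, the commutator of the two terms is
\[
\frac{\delta(t^{N-2d(p-1)}w/z)-\delta(t^{N-2dp}w/z)}{t_i-t_i^{-1}}\,\NN(z,w).
\]
Let $b$ be $d(p-1)$ or $dp$. In both cases (\ref{lambda}) gives
\[
t^{N/2-b}\la_p^d-t^{b-N/2}\bar\la_p^d=-(t-t^{-1})\om_b.
\]
By (\ref{fuse}), $\NN(t^{N-2b}w,w)=V_{u,v}(t^{N/2-b}w)$ with
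\[
u=-(t-t^{-1})\big([b]a_i+\al_i\ot\om_b\big),\qquad
v=-(t-t^{-1})\big([N-b]a_i-\al_i\ot\om_b\big).
\]
This depends on $b$ but not on $p$, so the sum over $p$ telescopes to the terms
$b=0$ and $b=N$. For $b=0$ we have $u=0$ and $\eta=Na^0_i$, and the operator is
$\psi_i(t^{N/2}w)$. For $b=N$ we have $v=0$ and $\eta=-Na_i^0$, and it is
$\varphi_i(t^{-N/2}w)$. This proves (\ref{R4}).

\head{Proof of Serre relations (\ref{R5})}
We reduce to the standard $sl_2$ argument. Each graded piece $\F_\Delta$ is
finite-dimensional. By (\ref{R1}) and (\ref{R4}), the elements $e=x^+_{i0}$,
$f=x^-_{i0}$, $K_i$ give it an action of $U_{t_i}(sl_2)$. This algebra then acts
on $\operatorname{End}\F_\Delta$ by
\[
e\cdot T=eT-K_iTK_i^{-1}e,\qquad f\cdot T=(fT-Tf)K_i,\qquad
K_i\cdot T=K_iTK_i^{-1}.
\]
For $j\neq i$ the element $x^+_{j0}$ is killed by $f$ and has weight
$t_i^{A_{ij}}$. By finite-dimensionality it is killed by $e^{1-A_{ij}}$. This
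says that the constant term of the left side $\Sigma$ of (\ref{R5}) vanishes for
the upper sign. The triple $f,e,K_i^{-1}$ gives the same for the lower sign.

Consider the space of Laurent polynomials $\phi(z_1,\dots,z_M,w)$, symmetric in
the $z$'s, for which $\phi\Sigma$ has zero constant term. It contains $1$.
Bracketing with $a_{hs}$ and using (\ref{R2}), we see that it is stable under
multiplication by
\[
[sB_{hi}](z_1^s+\cdots+z_M^s)+[sB_{hj}]w^s\qquad(h=i,j;\ s\neq0).
\]
The $2\times2$ matrix of coefficients is invertible, since it is so at $t=1$.
Hence the space is stable under multiplication by every power sum and by every
$w^s$. It therefore contains all $\phi$, and $\Sigma=0$.

A vector of degree $\Delta$ involves only $e^\chi$ with
$\chi\cdot\chi\leq2\Delta$. Each raising or lowering Chevalley generator shifts
the finite weight by a nonzero root and the degree by at most one, so it is
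locally nilpotent. The weights are integral by (\ref{coroot}). This proves
Theorem \ref{T:1}(i).

Part (ii) follows from the same calculations in the case where all $d_i$ are $1$.
One replaces the Cartan matrix by that of the nodes $r\nmid b$, which has type
$A_{r-1}^{\,k}$, and replaces $N$, $a_i$, $\al_i\ot\la_p^1$ by $m$, $c_b$,
$-\mu_j\ot\ca_b$.

\head{Commutation with the currents $\check X_b^\pm$}
The vectors $u,v$ in $X_i^\pm$ lie in $E_a\oplus W$, and those in
$\check X_b^\pm$ lie in $W\oplus E_c$. So $a_{is}$ and $K_i$ commute with every
$\check X_b^\pm$, while $\check a_{bs}$, $\check K_b$ and the operator
$V_{(1-t^{2n})g_b,0}$ commute with $U'$. In every term of these currents the
$W$-component of $v$ is the bar of the $W$-component of $u$. Hence
$P_{21}=\bar P_{12}$ for a term of $X_i^\pm$ and a term of $\check X_b^\pm$.

Let $i<m$ and let $b$ be arbitrary. The sums of root vectors commute, as they lie
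in $sl_m\ot1$ and $1\ot sl_N$. For $X_i^+$ and $\check X_b^+$, formula
(\ref{XY1}) gives $P_{12}\geq0$ except for $(p,j)=(b,i)$ and $(b+1,i+1)$, where
$P_{12}=-t^{I-J}$. The two vectors $u$ of Lemma \ref{L:3} agree, because
(\ref{diff}) gives
\[
\al_i\ot(\la^1_b-\la^1_{b+1})=t^{J-I}(\mu_i-\mu_{i+1})\ot\ca_b.
\]
The bar of this identity shows that the two vectors $v$ agree. For $X_i^+$ and
$\check X_b^-$, the exceptional pairs in (\ref{XY2}) are $(p,j)=(b,i+1)$ and
$(b+1,i)$, with $P_{12}=-t^{-I-J}$. The required identity is now
\[
\al_i\ot(\la^1_b-\la^1_{b+1})=t^{I+J}(\bar\mu_i-\bar\mu_{i+1})\ot\ca_b,
\]
which again follows from (\ref{diff}). The two cases with $X_i^-$ are obtained by
replacing every $(u,v)$ by $(-\bar u,-\bar v)$. By Lemma \ref{L:3}, every
$\check X_b^\pm$ commutes with $X_i^+$ and $X_i^-$ for $i<m$.

For $i\geq m$ and $r\nmid b$ we have $P_{12}=P_{21}=0$ for all terms. So the
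actions in Theorem \ref{T:1}(ii) commute with $U'$. This completes the proof of
Theorem \ref{T:1} when $k=1$.

\head{Commutation with the currents $S_b$}
Let $\g=C_n$ and $b=2p$. Consider the $j$th term of $\check X^\pm_b$ and the
$l$th term of $\check X^\pm_{b\pm1}$. By (\ref{YY}) we have
$P_{12}=-\theta_{jl}(t^{\pm1})$ and $\dot P_{12}+\dot P_{21}=\pm2$. The prefactor
$t^{\mp1/2}$ in (\ref{Rdef}) thus cancels the power of $t$ in $\kappa$. Also
\[
1-t^{\mp1}w/z=(t^{\mp1}w/z)^{1/2}\sigma_{t^{\mp1}}(w/z),
\]
and $P_{12}+t^{\mp1}$ equals $t^{\pm1}$, $0$, $t^{\mp1}$ for $j<l$, $j=l$, $j>l$.
No pole remains, so the product in (\ref{Rdef}) has Laurent polynomial matrix
coefficients and the substitution is defined. It follows that $R_b^\pm$, and
hence $S_b$, commute with $a_{is}$, $K_i$ and the currents $X_i^\pm$ for $i<n$.

After the substitution the terms with $j>l$ vanish, and those with $j<l$ have
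coefficient $t-t^{-1}$ up to sign. The terms with $j=l$ have the form
$V^x_{u,v}$, where for $R_b^+$ and $R_b^-$ respectively
\[
x=[\check e_{bj},\check e_{b+1,j}]=-E_{jj}\ot E_{b+2,b},\qquad
x=[\check f_{bj},\check f_{b-1,j}]=-E_{jj}\ot E_{b-1,b+1}.
\]

We next compare $E_c$-components. The definition of $c_b$ gives
\[
c_b+t^{\mp1}c_{b-1}=-t^{\mp2}(c_b+t^{\pm1}c_{b+1}).
\]
Put $g_b'=t^{-n/2}(c_b+t^{-1}c_{b+1})$. By (\ref{fuse}), the $E_c$-components of
$(u,v)$ are $(g_b,g_b')$ in every term of $R_b^+(z)$, and $(t^{2n}g_b,g_b')$ in
every term of $R_b^-(t^{n+2}z)$. Multiply a term of the latter on the left by
$V_{(1-t^{2n})g_b,0}(z)$. Since $g_b\cdot g_b'=2t^{-n}/([2][n])$, Lemma \ref{L:2}
applies with $P_{12}=0$ and $\dot P_{21}=-2$. So $\kappa=t^{-1/2}$, which cancels
the factor $t^{1/2}$ in (\ref{Sdef}).

Thus $S_b$ consists of two families of terms indexed by $j\leq l$, and all of
them have $E_c$-components $(g_b,g_b')$. The terms with $j=l$ carry the root
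vectors
\begin{equation}\label{Sroots}
E_{jj}\ot E_{b+2,b}\qquad\mbox{and}\qquad-E_{jj}\ot E_{b-1,b+1}.
\end{equation}
The $W$-components of $u$ in the two families are
\[
y^+_{jl}=-y_{bj}-t\,y_{b+1,l},\qquad
y^-_{jl}=t^{n+2}\bar y_{bj}+t^{n+1}\bar y_{b-1,l},
\]
and those of $v$ are their bars.

It remains to commute $S_b$ with $X_n^\pm$. The vectors $\la^2_{p'}$ involve only
$\om_{b'}$ with $b'$ even. By (\ref{ylong}), every term of $S_b$ with $j<n$ has
$P_{12}=P_{21}=0$ with every term of $X_n^\pm$. Since $j\leq l$, only the two
terms with $j=l=n$ are left. The sum of their root vectors commutes with $e_n$
and $f_n$.

Write $y^\pm=y^\pm_{nn}$, and now put $I=n/2+1$ and $J=b-N/2$. By (\ref{ylong})
and (\ref{diff}), the products of $y^\pm$ with the basis of $W$ are
\begin{equation}\label{ypm}
y^\pm\cdot(\al_n\ot\om_{b'})=\mp[2]\,t^{I\mp2}\delta_{b'b},\qquad
y^\pm\cdot(\al_{n-1}\ot\om_{b'})=\pm t^I(t^{\mp1}\delta_{b'b}+\delta_{b',b\pm1}),
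\end{equation}
and zero for $\al_i\ot\om_{b'}$ with $i<n-1$. Let
$\rho=\ca_b+(\ca_{b-1}+\ca_{b+1})/[2]$, a bar invariant vector. Then
\begin{equation}\label{key}
\la_p^2-\la_{p+1}^2=t^J\rho,\qquad y^--y^+=t^I\al_n\ot\rho.
\end{equation}
The first identity follows from (\ref{lambda}) and
$[2]\rho=(t^2+t^{-2})\om_b-\om_{b-2}-\om_{b+2}$. In particular
$\al_n\ot\rho\in W$. For the second, pair both sides with the basis of $W$ and
use (\ref{ypm}), $\al_n\cdot\al_n=[2](t^2+t^{-2})$ and
$\al_n\cdot\al_{n-1}=-[2]$.

The coefficient of $\om_b$ is $t^{J-2}/[2]$ in $\la_p^2$, is $-t^{J+2}/[2]$ in
$\la^2_{p+1}$, and is zero in the other $\la^2_{p'}$. So (\ref{ypm}) gives the
following complete list of nonzero values of $P_{12}=\bar P_{21}$:
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{X_n^+}&\multicolumn{2}{c}{X_n^-}\\
&\mbox{term }p&\mbox{term }p+1&\mbox{term }p&\mbox{term }p+1\\ \hline
y^+&-t^{I-J}&t^{I-J-4}&t^{I+J-4}&-t^{I+J}\\
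y^-&t^{I-J+4}&-t^{I-J}&-t^{I+J}&t^{I+J+4}
\end{array}
\]
For each sign there are exactly two exceptional pairs, and they have the same
$P_{12}$. Their vectors $u$ and $v$ in Lemma \ref{L:3} have equal components in
$E_a$ and in $E_c$. Equality of the $W$-components amounts to
\[
\al_n\ot(\la^2_p-\la^2_{p+1})=t^{J-I}(y^--y^+),\qquad
\al_n\ot(\bar\la^2_p-\bar\la^2_{p+1})=t^{-I-J}(y^--y^+)
\]
for $X_n^+$ and $X_n^-$ respectively, together with the bars of these identities.
Both follow from (\ref{key}). By Lemma \ref{L:3}, $S_b$ commutes with $X_n^\pm$.
Theorem \ref{T:1} is proved.

\head{Highest weight vectors and proof of Theorem \ref{T:2}}
Complete reducibility gives $\F=\bigoplus L(\La)\ot M(\La)$. Each $\F[\nu]$ is a
$U$-module with the same character as $\F^0[\nu]$, and the character determines
the multiplicities in each degree. By Proposition \ref{P:cl}, $M(\La)$ has the
character of $L^0(\La^\dagger)$.

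Let $\F_\OO$ be the $\OO$-span of the monomial basis of $\F$. Its reduction at
$t=1$ is $\F^0$. The modes of $X_i^\pm$, $\check X_b^\pm$ and $S_b$ preserve
$\F_\OO$, and $V^x_{u,v}(z)$ reduces to the Frenkel-Kac current
$\sum_sx(s)z^{-s}$. Hence $X_i^\pm$ reduce to the currents of $e_i,f_i$, and
$\check X_b^\pm$ to those of $\check e_b,\check f_b$. The terms of $S_b$ with
$j<l$ vanish at $t=1$, so by (\ref{Sroots}) $S_b$ reduces to the current of
$\check s_b$.

Put $M_\OO(\La)=M(\La)\cap\F_\OO$. Since $\OO$ is a discrete valuation ring, in
each degree this is a direct summand of $\F_\OO$. Its reduction is therefore a
subspace of $\F^0$ with the graded dimension of $M(\La)$. Now $M(\La)$ is killed
by the $x^+_{i0}$ and by every element of $U'$ that lowers degree. Among the
latter is an iterated commutator
$[x^-_{i_1,0},[\cdots[x^-_{i_{l-1},0},x^-_{i_l,1}]\cdots]]$ which reduces to a
nonzero multiple of the Chevalley generator $e_0$ of $\hat\g$. So the reduction
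of $M_\OO(\La)$ consists of $\hat\g$-highest weight vectors of weight $\La$. By
dimensions, it is the whole multiplicity space $L^0(\La^\dagger)$ of Proposition
\ref{P:cl}.

Let $\A_\OO$ be the $\OO$-algebra generated by the $\check x^\pm_{bs}$
$(r\nmid b)$ and the $S_{bs}$. Its reduction acts on $\F^0$ as the enveloping
algebra of the affinization of $\cg$. Fix a bound $\Delta_0$ and an integer $s$.
The elements of $\A_\OO$ that raise degree by $s$ map to the finitely generated
$\OO$-module
\[
\bigoplus_{\La\in P_k}\ \bigoplus_{\Delta\leq\Delta_0}
\operatorname{Hom}_\OO\big(M_\OO(\La)_\Delta,\,M_\OO(\La)_{\Delta+s}\big).
\]
The modules $L^0(\La^\dagger)$ are irreducible, pairwise non-isomorphic, and have
only scalar endomorphisms. By the Jacobson density theorem and passage to
homogeneous components, this map is surjective at $t=1$. By Nakayama's lemma it
is surjective.

Consequently any family of linear maps $M(\La)_{\leq\Delta_0}\to M(\La)$,
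$\La\in P_k$, is induced by a single element of $\A$. So the $M(\La)$ are
irreducible and pairwise non-isomorphic. A homogeneous $U'$-endomorphism
preserves each $M(\La)$, and every finite-dimensional subspace of $\F$ lies in
$\sum_\La U'M(\La)_{\leq\Delta_0}$ for some $\Delta_0$. This gives the assertion on
the commutant. If $k=1$, then $M(\La)$ is an integrable
$U'_t(\widehat{sl}_r)$-module with the character of $L^0(\La^\dagger)$, which gives
the last assertion.

\head{Proof of Theorem \ref{T:3} and Corollary \ref{C:1}}
The $Q_p$ lie in $\A_\OO$ and are homogeneous for degree and charge. Up to signs,
they reduce to the raising Chevalley generators of the affinization of $\cg$.
Let $Z(\La)$ be their common kernel on $M(\La)$. Their common kernel on $\F$ is
then $\bigoplus L(\La)\ot Z(\La)$.

The reduction of $Z(\La)\cap\F_\OO$ lies in the highest weight line of
$L^0(\La^\dagger)$, so $\dim Z(\La)\leq1$. Conversely, $M(\La)$ contains a line
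with the degree and charge of that highest weight line. Each $Q_p$ sends it to a
degree and charge that do not occur in $L^0(\La^\dagger)$, hence do not occur in
$M(\La)$. So $Z(\La)$ is exactly this line, and its charge is $\nu(\La)$. Since
$\nu$ is injective, Theorem \ref{T:3} follows.

For the corollary, note that the $c_1(s)$ belong to $\A$. By Theorem \ref{T:2},
$\mathcal V_j=\bigoplus_iL(\La_i)\ot\Omega_{ij}$, where $\Omega_{ij}$ consists of
the vectors of charge $j$ in $M(\La_i)$ killed by all $c_1(s)$, $s>0$. The
subspace of charge $j$ in $M(\La_i)$ is a Heisenberg module with grading bounded
below, so it equals $\K[c_1(-s):s>0]\ot\Omega_{ij}$. It vanishes unless
$i\equiv j\pmod2$, and its graded dimension is given by Theorem \ref{T:2}. \eop

\end{document}
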